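\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linktocpage,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\bd}{\mathrm{bd}}

\begin{document}
\allowdisplaybreaks

\title{\textbf{Error Estimates for Linear Elasticity Systems on
Perforated Domains by Energy Methods}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the error estimates of L.~Wang, Q.~Xu and P.~Zhao
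for linear elasticity systems in periodically perforated domains. The proof
yields somewhat more than their theorem. On every bounded Lipschitz domain
the error is $O(\e^{1-\frac{\tau}{2}})$ in $L^{\frac{2d}{d-1-\tau}}$ for
$0<\tau<1$, and $O(\e\ln(1/\e))$ in $L^2$. Both rates follow from one
duality estimate, applied to the dyadic frequency components of the error.
The only boundary regularity needed is an energy bound in boundary layers
for the homogenized system, which we prove by translating the solution.
No large-scale regularity, Calder\'on--Zygmund theory, weighted extension
or nontangential maximal function is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hypotheses and Main Results}

This paper concerns the rate of homogenization for an elastic body with
periodically distributed, traction-free holes. Let $d\ge2$ and
$Y=[-1/2,1/2)^d$. Let $\omega\subset\R^d$ be an unbounded, 1-periodic
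Lipschitz domain, and let $\Omega\subset\R^d$ be a bounded Lipschitz
domain. Put $\Omega_\e=\Omega\cap\e\omega$ and
$\Gamma_\e=\partial\Omega_\e\cap\partial\Omega$. The displacement $u_\e$
solves
\begin{equation}\label{pde:e}
\left\{\begin{aligned}
-\nabla\cdot A(x/\e)\nabla u_\e&=F&\quad&\text{in }\Omega_\e,\\
n\cdot A(x/\e)\nabla u_\e&=0&&\text{on }\partial\Omega_\e\cap\Omega,\\
u_\e&=g&&\text{on }\Gamma_\e,
\end{aligned}\right.
\end{equation}
where $n$ is the outward normal. The holes may cut $\partial\Omega$. Our
hypotheses are those of \cite{WXZ}.

\begin{enumerate}
\item[(H1)] \textbf{The coefficient.} The tensor
$A=(a_{ij}^{\alpha\beta})$ is real, measurable and 1-periodic on $\omega$.
There are $\mu_0,\mu_1>0$ such that, for all symmetric matrices $\xi$,
\[
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\mu_0|\xi|^2\le a_{ij}^{\alpha\beta}\xi_i^\alpha\xi_j^\beta\le\mu_1|\xi|^2 .
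\]
\item[(H2)] \textbf{The geometry.} The set $\omega$ is connected, and
$\omega\cap Y$ is a Lipschitz domain. The complement of $\omega$ is a
union of bounded connected holes $H_k$, with
$\dist(H_j,H_k)\ge\mathfrak g^\omega>0$ for $j\ne k$.
\end{enumerate}

For a matrix $\xi$, the corrector $\chi\xi=\chi_j^\beta\xi_j^\beta$ is the
periodic $H^1$ function on $\omega$, with mean zero on $Y\cap\omega$, for
which $\mathbb X_\xi(y)=\xi y+\chi(y)\xi$ satisfies
\begin{equation}\label{pde:cell}
\int_{Y\cap\omega}A\nabla\mathbb X_\xi\cdot\nabla\phi\,dy=0
\qquad\text{for all periodic }\phi\in H^1 .
\end{equation}
With $\theta=|Y\cap\omega|$, the homogenized tensor is given by
$\theta\widehat A\xi=\int_{Y\cap\omega}A\nabla\mathbb X_\xi\,dy$. The
homogenized problem is
\begin{equation}\label{pde:0}
\mathcal L_0u_0:=-\nabla\cdot\widehat A\nabla u_0=F\quad\text{in }\Omega,
\qquad u_0=g\quad\text{on }\partial\Omega .
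\end{equation}
We write $\varrho(x)=\dist(x,\partial\Omega)$ and
$r_0=\operatorname{diam}\Omega$.

\begin{theorem}[error estimates on Lipschitz domains]\label{thm:main}
Assume \emph{(H1)} and \emph{(H2)}. Let $\Omega$ be a bounded Lipschitz
domain and $0<\e\ll1$. Suppose that $F\in H^1_{\mathrm{loc}}(\Omega;\R^d)$
and that
\[
\mathcal D:=\|\varrho\nabla F\|_{L^2(\Omega)}+\|F\|_{L^2(\Omega)}
+\|g\|_{H^1(\partial\Omega)}<\infty .
\]
Then the weak solutions of \eqref{pde:e} and \eqref{pde:0} satisfy
\begin{align}
\|u_\e-u_0\|_{L^p(\Omega_\e)}&\lesssim\e^{1-\frac\tau2}\,\mathcal D
\qquad\text{for }p=\tfrac{2d}{d-1-\tau},\ 0<\tau<1,\label{main:p}\\
\|u_\e-u_0\|_{L^2(\Omega_\e)}&\lesssim\e\ln(1/\e)\,\mathcal D.\label{main:2}
\end{align}
The constants depend only on $\mu_0,\mu_1,d,\mathfrak g^\omega,r_0$, the
characters of $\Omega$ and $\omega$, and, in \eqref{main:p}, on $\tau$.
\end{theorem}

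This contains the main theorem of Wang, Xu and Zhao.

\begin{corollary}[{\cite[Theorem 1.1]{WXZ}}]\label{cor:WXZ}
Assume \emph{(H1)} and \emph{(H2)}, and let $\e,\tau,p$ be as above. Let
$\Omega_0\supset\overline\Omega$ be a domain whose boundary points lie at
distance $\sim10\e$ from $\Omega$, and put
$\delta=\dist(\cdot,\partial\Omega_0)$. Let
$F\in H^1_{\mathrm{loc}}(\Omega_0)\cap L^2(\Omega_0)$ with
$\delta^{1/2}\nabla F\in L^2(\Omega_0)$.
\begin{itemize}
\item If $\Omega$ is a $C^{1,\eta}$ domain, $0<\eta\le1$, and
$g\in W^{1,q}(\partial\Omega)$ with $q=p-p/d$, then
\begin{multline*}
\|u_\e-u_0\|_{L^p(\Omega_\e)}\lesssim\e^{1-\frac\tau2}\ln^{\frac12}(1/\e)\\
\times\Big\{\|\delta^{1/2}\nabla F\|_{L^2(\Omega_0)}+\|F\|_{L^2(\Omega_0)}
+\|g\|_{W^{1,q}(\partial\Omega)}\Big\}.
\end{multline*}
\item If $\Omega$ is a Lipschitz domain and $g\in H^1(\partial\Omega)$, then
\[
\|u_\e-u_0\|_{L^2(\Omega_\e)}\lesssim\e^{\frac56}\ln^{\frac23}(1/\e)
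\Big\{\|\delta\nabla F\|_{L^2(\Omega)}+\|F\|_{L^2(\Omega)}
+\|g\|_{H^1(\partial\Omega)}\Big\}.
\]
\end{itemize}
\end{corollary}

Estimate \eqref{main:p} removes the logarithm, weakens the norms of the
data, and covers Lipschitz domains, as was anticipated in
\cite[Remark 1.7]{WXZ}. For data with $\mathcal D\le1$ its exponent is
optimal (Remark \ref{rem:sharp}). We do not know whether the logarithm in
\eqref{main:2} is needed.

The next theorem is all that we need to know about $\mathcal L_0$ near the
boundary. It involves the layer $O_t=\{x\in\Omega:\varrho(x)<t\}$ and the
co-layer $\Sigma_t=\Omega\setminus O_t$.

\begin{theorem}[layer and co-layer type estimates]\label{thm:layer}
Let $0<r\le1$, and suppose that
\begin{equation}\label{size}
\|u\|_{H^1(\Omega)}+\|u\|_{H^1(\partial\Omega)}\lesssim r,\qquad
\|\mathcal L_0u\|_{L^2(\Omega)}\lesssim1 .
\end{equation}
Then for every $t>0$,
\begin{equation}\label{layer}
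\|\nabla u\|_{L^2(O_t)}^2\lesssim r\min\{t,r\},\qquad
\|\nabla^2u\|_{L^2(\Sigma_t)}^2\lesssim1+r/t .
\end{equation}
\end{theorem}

Since $\Sigma_t$ is empty for $t>r_0$, the last bound may be replaced by
$1/t$ when $r=1$.

\subsection{Relation to Previous Works on Error Estimates}

\textbf{Perforated domains.} Oleinik, Shamaev and Yosifian \cite{OSY}
constructed extension operators for \eqref{pde:e}, and proved the $H^1$
rate $\e^{1/2}$ for regular coefficients and data. Russell \cite{BR}
obtained this rate for measurable coefficients when $F=0$.

The closest work is \cite{WXZ}, which contains the only proof of Corollary
\ref{cor:WXZ} known to us. Its $L^p$ estimate passes through a large-scale
boundary Lipschitz estimate, unweighted and weighted quenched
Calder\'on--Zygmund estimates, a weighted extension theorem and a weighted
Hardy--Sobolev inequality. Its $L^2$ estimate interpolates between bounds
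in $H^{-1/2}$ and $H^1$. Both use the nontangential maximal function
estimates of Dahlberg, Kenig and Verchota \cite{DKV}. We use none of these
results. We do keep two devices of \cite{WXZ}: the extended error is cut
off near $\partial\Omega$, and the source term is handled by Hardy's
inequality.

\textbf{Duality arguments.} For domains without holes, the use of duality
to improve the $L^2$ rate goes back to Griso \cite{G} and Suslina
\cite{TS}. On Lipschitz domains, Kenig, Lin and Shen \cite{KLS} reached the
rate $\e$ up to logarithms for H\"older coefficients, and Xu \cite{Xu}
proved the rate $\e\ln(1/\e)$ for measurable coefficients. Our sum over
dyadic layers is a discrete form of Xu's pairing of the weights $\varrho$
and $\varrho^{-1}$. Senik \cite{Se} derives rates from Besov regularity of
the homogenized problem and of its adjoint. The flux corrector is classical
\cite{JKO}, and Steklov smoothing of the corrector is due to Zhikov and
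Pastukhova \cite{ZP}.

\textbf{Layer estimates.} For $r=1$, Shen \cite{S} deduced \eqref{layer}
from \cite{DKV}. Our proof follows the translation method of Savar\'e
\cite{Sa}, which also produces product bounds like the first one in
\eqref{layer}; see \cite{SS} as well.

What we add is the observation that this product bound, used one frequency
at a time, replaces all the regularity theory for the oscillating operator.

\subsection{Outline of the Ingredients}

Normalize $\mathcal D=1$. Let $T_\e u$ be the two-scale expansion of $u$,
and let $w=u_\e-T_\e u_0$.
\begin{enumerate}
\item The residual of $T_\e u_0$ has $L^2$ norm $O(\e t^{-1/2})$ at distance
$t\ge\e$ from the boundary. In particular
$\|\nabla w\|_{L^2(\Omega_\e)}\lesssim\e^{1/2}$.
\item Let $\Phi$ have unit $L^2$ norm and frequency $1/r$, where
$\e\le r\le1$. Solve the \emph{homogenized} problem with source $\Phi$. The
solution $v$ satisfies \eqref{size}. Testing the equation of $w$ with
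$T_\e v$ bounds the component of $w$ at frequency $1/r$ by
\[
\sum_{t=\e,2\e,4\e,\dots}\e t^{-1/2}\,\big(r\min\{t,r\}\big)^{1/2}
\lesssim\e r^{1/2}\ln(2r/\e).
\]
No dual problem is solved on $\Omega_\e$, so $\Phi$ needs no smoothness.
\item Summing over the frequencies gives both \eqref{main:p} and
\eqref{main:2}.
\end{enumerate}

\subsection{Organization of the Paper}

Section \ref{sec:pre} treats periodic cancellations, extensions and
correctors. Section \ref{sec:H1} carries out the first step above, and
Section \ref{sec:dual} the other two. Theorem \ref{thm:layer} is proved in
Section \ref{sec:layer}, independently of Sections \ref{sec:H1} and
\ref{sec:dual}.

\subsection{Notation}

\begin{enumerate}
\item The sign $\lesssim$ hides a constant with the dependence stated in
Theorem \ref{thm:main}. These constants never depend on $\e$, $r$ or $t$.
Repeated indices are summed, and target spaces are omitted. We write
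$\|\cdot\|_p$ for the norm of $L^p(\R^d)$, and extend functions in
$H^1_0(\Omega)$ by zero.
\item We put $e(v)=\frac12(\nabla v+(\nabla v)^T)$, and
$\varpi^\e(x)=\varpi(x/\e)$ for periodic $\varpi$. The indicator function
of $\omega$ is $l$. We set $A=0$ in the holes.
\item The cut-off function $\psi_t$ equals
$\min\{1,\max\{\varrho/t-1,0\}\}$ in $\Omega$ and $0$ outside. Thus
$\psi_t=0$ on $O_t$, $\psi_t=1$ on $\Sigma_{2t}$, and
$|\nabla\psi_t|\le1/t$.
\item The Steklov average $S_\e h(x)$ is the mean of $h$ over the ball
$B(x,\e)$.
\item The two symmetric energy forms are
\[
a_\e(u,\phi)=\int_{\Omega_\e}A^\e\nabla u\cdot\nabla\phi\,dx,\qquad
a_0(u,\phi)=\theta\int_\Omega\widehat A\nabla u\cdot\nabla\phi\,dx .
\]
\end{enumerate}

\section{Preliminaries}\label{sec:pre}

\begin{definition}
Let $V_\e$ be the closure in $H^1(\Omega_\e)$ of the smooth functions that
vanish on $\Gamma_\e$. A weak solution of \eqref{pde:e} is a function
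$u_\e$ such that $u_\e-\tilde g\in V_\e$ for an $H^1(\Omega)$ extension
$\tilde g$ of $g$, and
$a_\e(u_\e,\phi)=\int_{\Omega_\e}F\cdot\phi\,dx$ for all $\phi\in V_\e$.
\end{definition}

Functions in $H^1_0(\Omega)$ restrict to elements of $V_\e$. Elements of
$V_\e$, extended by zero, belong to $H^1(\e\omega)$, because
$\partial\Omega\cap\e\omega\subset\Gamma_\e$.

Besides Poincar\'e's inequality and basic Sobolev space theory, we use four
classical facts. Here $U$ is a bounded Lipschitz domain.
\begin{itemize}
\item \emph{Korn's inequalities} \cite[Chapter I]{OSY}. We have
$\|\nabla v\|_2\le\sqrt2\,\|e(v)\|_2$ for $v\in H^1(\R^d)$, and likewise on
$Y$ for periodic $v$. If $\pi$ is the $L^2(U)$ projection onto rigid
displacements, then $\|v-\pi v\|_{H^1(U)}\le C_U\|e(v)\|_{L^2(U)}$.
\item \emph{Sobolev extension} \cite[Chapter VI]{St}. There is a bounded
linear extension operator from $H^1(U)$ to $H^1(\R^d)$.
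\item \emph{Hardy's inequality} \cite{N}. We have
$\|\phi/\varrho\|_{L^2(\Omega)}\lesssim\|\nabla\phi\|_2$ for
$\phi\in H^1_0(\Omega)$.
\item \emph{The Gagliardo--Nirenberg inequality} \cite{Ni}. If
$s=\frac d2-\frac dp\in[0,1)$ and $2\le p<\infty$, then
\begin{equation}\label{GN}
\|h\|_p\lesssim\|h\|_2^{1-s}\|\nabla h\|_2^{s}\qquad\text{for }h\in H^1(\R^d).
\end{equation}
\end{itemize}

\subsection{Periodic Cancellations}

\begin{lemma}[Steklov averages]\label{lem:S}
Let $K\subset\R^d$ be measurable and $K^*=K+B(0,\e)$. For $1\le q<\infty$
and periodic $\varpi$,
\begin{align*}
\|\varpi^\e S_\e h\|_{L^q(K)}&\lesssim\|\varpi\|_{L^q(Y)}\|h\|_{L^q(K^*)},\\
\|h-S_\e h\|_{L^2(K)}&\le\e\|\nabla h\|_{L^2(K^*)}.
\end{align*}
\end{lemma}

\begin{proof}
By Jensen's inequality and Fubini's theorem,
\[
\int_K|\varpi^\e|^q|S_\e h|^q\,dx\le\int_{K^*}|h|^qS_\e(|\varpi^\e|^q)\,dx .
\]
Periodicity gives $S_\e(|\varpi^\e|^q)\lesssim\|\varpi\|_{L^q(Y)}^q$, which
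proves the first bound. For the second, average
$h(x+y)-h(x)=\int_0^1y\cdot\nabla h(x+\lambda y)\,d\lambda$ over $|y|<\e$
and apply Minkowski's inequality.
\end{proof}

\begin{lemma}[the source term]\label{lem:F}
For $\phi\in H^1_0(\Omega)$,
\[
\Big|\int_\Omega(l^\e-\theta)F\cdot\phi\,dx\Big|
\lesssim\e\,\mathcal D\,\|\nabla\phi\|_2 .
\]
\end{lemma}

\begin{proof}
By density we may take $\phi\in C_0^\infty(\Omega)$. Then
$h=F\cdot\phi\in W^{1,1}(\R^d)$. The function $l^\e-\theta$ has mean zero on
each cell $\e(z+Y)$, $z\in\mathbb Z^d$, so we may subtract from $h$ its mean
on each cell. Poincar\'e's inequality then bounds the integral by
$C\e\|\nabla h\|_1$. Finally,
\[
\|\nabla h\|_1\le\|\varrho\nabla F\|_{L^2(\Omega)}\|\phi/\varrho\|_{L^2(\Omega)}
+\|F\|_{L^2(\Omega)}\|\nabla\phi\|_2 ,
\]
and Hardy's inequality applies.
\end{proof}

\subsection{Extensions and Correctors}

We fill the holes as in \cite{OSY}. By (H2), there are finitely many holes
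up to integer translations. Choose smooth domains $N_k\supset H_k$ lying
within distance $\mathfrak g^\omega/3$ of $H_k$. The $N_k$ are disjoint, and
$U_k=N_k\setminus H_k$ is a Lipschitz open subset of $\omega$. It is
connected by the Mayer--Vietoris sequence, since $N_k$ and
$\R^d\setminus H_k$ are connected open sets that cover $\R^d$.

Let $\pi_k$ be the rigid projection on $U_k$, and $\mathcal E_k$ a Sobolev
extension operator for $U_k$. We make the same choices for holes that are
translates of each other. For a function $v$ that is $H^1$ on bounded parts
of $\omega$, define
\[
Pv=v\quad\text{in }\omega,\qquad
Pv=\pi_kv+\mathcal E_k(v-\pi_kv)\quad\text{in }N_k .
\]
The two formulas agree on $U_k$, so $Pv\in H^1_{\mathrm{loc}}(\R^d)$. The
operator $P$ is linear, preserves constants and commutes with integer
translations. If $v=0$ in $U_k$, then $Pv=0$ in $N_k$. Since
$e(\pi_kv)=0$, Korn's inequality on $U_k$ gives
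\begin{equation}\label{P}
\|e(Pv)\|_{L^2(N_k)}\lesssim\|e(v)\|_{L^2(U_k)} .
\end{equation}

\begin{lemma}[splitting at the boundary]\label{lem:split}
Every $\phi\in V_\e$ can be written on $\Omega_\e$ as
$\phi=\phi^{\inn}+\phi^{\bd}$, where $\phi^{\inn}\in H^1_0(\Omega)$,
$\phi^{\bd}\in H^1(\R^d)$ vanishes on $\Sigma_{2\e}$, and
\begin{equation}\label{split}
\|\nabla\phi^{\inn}\|_2+\|\nabla\phi^{\bd}\|_2+\e^{-1}\|\phi^{\bd}\|_2
\lesssim\|e(\phi)\|_{L^2(\Omega_\e)} .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\phi$ by zero to $\e\omega$ and apply $P$, rescaled by $\e$. The
result $\tilde\phi\in H^1(\R^d)$ vanishes at all points farther than
$C_0\e$ from $\Omega$, where $C_0=\max_k\operatorname{diam}N_k$. Estimate
\eqref{P} is invariant under scaling. Summing it over the holes, we get
\[
\|\nabla\tilde\phi\|_2\le\sqrt2\,\|e(\tilde\phi)\|_2
\lesssim\|e(\phi)\|_{L^2(\Omega_\e)} .
\]
Consider the balls of radius $C_1\e$ centered at a maximal $\e$-separated
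subset of $\partial\Omega$. They have bounded overlap. If $C_1$ is a large
constant, they cover $\operatorname{supp}\tilde\phi\setminus\Sigma_{2\e}$,
and by the exterior cone condition each contains a ball of radius $\e$ on
which $\tilde\phi=0$. Poincar\'e's inequality on these balls gives
$\|\tilde\phi\|_{L^2(\R^d\setminus\Sigma_{2\e})}
\lesssim\e\|\nabla\tilde\phi\|_2$. Now take
$\phi^{\inn}=\psi_\e\tilde\phi$ and $\phi^{\bd}=(1-\psi_\e)\tilde\phi$.
\end{proof}

From now on $\chi$ is extended to the holes by $P$.

\begin{lemma}[correctors]\label{lem:chi}
We have $\|\chi\|_{H^1(Y)}\lesssim1$. The tensor $\widehat A$ is bounded and
symmetric, and $\widehat A\xi\cdot\xi\gtrsim|\xi+\xi^T|^2$ for all matrices
$\xi$. Moreover, for $b=A(I+\nabla\chi)-\theta\widehat A$ there is a
periodic tensor $E$ such that
\[
\partial_kE_{kij}^{\alpha\beta}=b_{ij}^{\alpha\beta},\qquad
E_{kij}^{\alpha\beta}=-E_{ikj}^{\alpha\beta},\qquad
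\|E\|_{H^1(Y)}\lesssim1 .
\]
\end{lemma}

\begin{proof}
If $v-\xi y$ is periodic, then so is $Pv-\xi y$, and \eqref{P} gives
\begin{equation}\label{Pper}
\|e(Pv)\|_{L^2(Y)}\lesssim\|e(v)\|_{L^2(Y\cap\omega)}.
\end{equation}
With $\xi=0$ and the periodic Korn inequality, this shows that
\eqref{pde:cell} is coercive modulo constants. The bounds on $\chi$ and
$\widehat A$ follow. By \eqref{pde:cell},
$\theta\widehat A\xi\cdot\xi'
=\int_{Y\cap\omega}A\nabla\mathbb X_\xi\cdot\nabla\mathbb X_{\xi'}\,dy$, so
$\widehat A$ is symmetric. By (H1), \eqref{Pper} and Jensen's inequality,
\[
\widehat A\xi\cdot\xi\gtrsim\int_Y|e(P\mathbb X_\xi)|^2\,dy
\ge\tfrac14|\xi+\xi^T|^2 .
\]

We omit Greek indices. The tensor $b\in L^2(Y)$ has mean zero by the
definition of $\widehat A$, and $\partial_ib_{ij}=0$ on the torus by
\eqref{pde:cell}. Solve $\Delta f_{ij}=b_{ij}$ with $f_{ij}$ periodic and
$\|f\|_{H^2(Y)}\lesssim1$. Then $\partial_kf_{kj}$ is periodic and harmonic,
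hence constant. So $E_{kij}=\partial_kf_{ij}-\partial_if_{kj}$ has the
required properties.
\end{proof}

\section{Convergence Rates in \texorpdfstring{$H^1$}{H1}-norm}\label{sec:H1}

For $u\in H^1(\Omega)\cap H^2_{\mathrm{loc}}(\Omega)$, define the two-scale
expansion
\[
T_\e u=u+\e\chi^\e M,\qquad M=\psi_{2\e}S_\e(\nabla u).
\]
The field $M$ is Lipschitz and has compact support in $\Omega$. Hence
$T_\e u-u\in H^1_0(\Omega)$.

\begin{lemma}[weak formulation]\label{lem:weak}
Let $\e\le r\le1$, and let $u$ satisfy \eqref{size}. There is a matrix field
$R[u]$ such that
\begin{equation}\label{weak}
a_\e(T_\e u,\phi)=a_0(u,\phi)+\int_\Omega R[u]\cdot\nabla\phi\,dx
\qquad\text{for all }\phi\in H^1_0(\Omega),
\end{equation}
and the following estimates hold:
\begin{align}
\|R[u]\|_{L^2(\Omega)}&\lesssim(\e r)^{1/2},\label{R1}\\
\|R[u]\|_{L^2(\Sigma_t)}&\lesssim\e(1+r/t)^{1/2}&&\text{for }t\ge4\e,\label{R2}\\
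\|\nabla T_\e u\|_{L^2(O_t)}&\lesssim\big(r\min\{t,r\}\big)^{1/2}
&&\text{for }t\ge\e.\label{T}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla T_\e u=\nabla u+(\nabla\chi)^\e M+\e\chi^\e\nabla M$, we have
\[
A^\e\nabla T_\e u-\theta\widehat A\nabla u
=b^\e M+(A^\e-\theta\widehat A)(\nabla u-M)+\e A^\e\chi^\e\nabla M .
\]
For smooth $\phi$, integration by parts and the antisymmetry of $E$ give
\[
\int_\Omega b_{ij}^\e M_j\,\partial_i\phi\,dx
=\e\int_\Omega\partial_k(E_{kij}^\e)M_j\,\partial_i\phi\,dx
=-\e\int_\Omega E_{kij}^\e\,\partial_kM_j\,\partial_i\phi\,dx .
\]
By density, \eqref{weak} holds with a field satisfying
\[
|R[u]|\lesssim m:=|\nabla u-M|+\e\varpi^\e|\nabla M|,
\qquad\varpi=|\chi|+|E|\in L^2(Y).
\]
Write $\psi=\psi_{2\e}$. Then
\begin{align*}
\nabla u-M&=(1-\psi)\nabla u+\psi(\nabla u-S_\e\nabla u),\\
\nabla M&=\nabla\psi\otimes S_\e\nabla u+\psi S_\e\nabla^2u .
\end{align*}
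In each line the first term is supported in $O_{4\e}$ and the second in
$\Sigma_{2\e}$. Lemma \ref{lem:S} therefore gives, for $t\ge4\e$,
\begin{align*}
\|m\|_{L^2(\Omega)}&\lesssim\|\nabla u\|_{L^2(O_{5\e})}
+\e\|\nabla^2u\|_{L^2(\Sigma_\e)},\\
\|m\|_{L^2(\Sigma_t)}&\lesssim\e\|\nabla^2u\|_{L^2(\Sigma_{t/2})}.
\end{align*}
By \eqref{layer} and $\e\le r$, the right-hand sides are bounded as in
\eqref{R1} and \eqref{R2}.

Finally, $|\nabla T_\e u|\lesssim|\nabla u|+|(\nabla\chi)^\e||M|+m$. Lemma
\ref{lem:S} yields
\[
\|\nabla T_\e u\|_{L^2(O_t)}\lesssim\|\nabla u\|_{L^2(O_{t+\e})}+(\e r)^{1/2},
\]
and \eqref{T} follows from \eqref{layer}.
\end{proof}

By linearity we assume from now on that $\mathcal D=1$. The energy estimate
for \eqref{pde:0} shows that $u_0$ satisfies \eqref{size} with $r=1$. Put
\[
w=u_\e-T_\e u_0\in V_\e ,
\]
and write $w=w^{\inn}+w^{\bd}$ as in Lemma \ref{lem:split}. For
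$\phi\in H^1_0(\Omega)$, the two equations give
$a_\e(u_\e,\phi)-a_0(u_0,\phi)=\int_\Omega(l^\e-\theta)F\cdot\phi\,dx$.
Hence, by Lemma \ref{lem:F} and \eqref{weak},
\begin{equation}\label{eq:w}
|a_\e(w,\phi)|\lesssim\e\|\nabla\phi\|_2
+\int_\Omega|R[u_0]|\,|\nabla\phi|\,dx
\qquad\text{for }\phi\in H^1_0(\Omega).
\end{equation}

\begin{theorem}[$H^1$-error estimate]\label{thm:H1}
We have
\begin{equation}\label{H1}
\|\nabla w^{\inn}\|_2+\|\nabla w^{\bd}\|_2+\e^{-1}\|w^{\bd}\|_2
\lesssim\e^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Lambda=\|e(w)\|_{L^2(\Omega_\e)}$. By \eqref{split}, it is enough to
show that $\Lambda\lesssim\e^{1/2}$. Estimates \eqref{eq:w}, \eqref{R1} and
\eqref{split} give $|a_\e(w,w^{\inn})|\lesssim\e^{1/2}\Lambda$.

The restriction of $w^{\bd}$ to $\Omega_\e$ is $w-w^{\inn}\in V_\e$, and it
vanishes outside $O_{2\e}$. So, by \eqref{split} and \eqref{T},
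\[
|a_\e(w,w^{\bd})|
=\Big|\int_{\Omega_\e}F\cdot w^{\bd}\,dx-a_\e(T_\e u_0,w^{\bd})\Big|
\lesssim\e\Lambda+\e^{1/2}\Lambda .
\]
Adding the two bounds, we obtain
$\mu_0\Lambda^2\le a_\e(w,w)\lesssim\e^{1/2}\Lambda$.
\end{proof}

\section{Convergence Rates from Duality}\label{sec:dual}

\begin{theorem}[duality at scale $r$]\label{thm:dual}
Let $\e\le r\le1$. If $\|\Phi\|_2\le1$ and $\|\Phi\|_{H^{-1}(\R^d)}\le r$,
then
\begin{equation}\label{dual}
\Big|\int_{\R^d}\Phi\cdot w^{\inn}\,dx\Big|\lesssim\e r^{1/2}\ln(2r/\e).
\end{equation}
\end{theorem}

\begin{proof}
Let $v\in H^1_0(\Omega)$ solve $\theta\mathcal L_0v=\Phi$ in $\Omega$. The
energy estimate gives $\|v\|_{H^1(\Omega)}\lesssim r$, so $v$ satisfies
\eqref{size}. By \eqref{weak} and the symmetry of $a_\e$,
\begin{align*}
\int_{\R^d}\Phi\cdot w^{\inn}\,dx&=a_0(v,w^{\inn})\\
&=a_\e(w,T_\e v)-a_\e(T_\e v,w^{\bd})
-\int_\Omega R[v]\cdot\nabla w^{\inn}\,dx .
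\end{align*}
By \eqref{T} with $t=2\e$, \eqref{R1} and \eqref{H1}, each of the last two
terms is $O\big((\e r)^{1/2}\e^{1/2}\big)=O(\e r^{1/2})$.

For the first term, we apply \eqref{eq:w} with
$\phi=T_\e v\in H^1_0(\Omega)$. Taking $t$ large in \eqref{T} gives
$\e\|\nabla T_\e v\|_2\lesssim\e r\le\e r^{1/2}$. To estimate the remaining
integral, divide $\Omega$ into $O_{4\e}$ and the sets
$\Sigma_t\cap O_{2t}$ with $t=2^k\e$, $k\ge2$. For $u_0$, estimate
\eqref{R2} reads $\|R[u_0]\|_{L^2(\Sigma_t)}\lesssim\e t^{-1/2}$. Together
with \eqref{R1} for $u_0$ and \eqref{T} for $v$, this gives
\begin{align*}
\int_\Omega|R[u_0]|\,|\nabla T_\e v|\,dx
&\lesssim\e^{1/2}(\e r)^{1/2}
+\sum_t\e t^{-1/2}\big(r\min\{t,r\}\big)^{1/2}\\
&=\e r^{1/2}\Big(1+\sum_t\min\{1,(r/t)^{1/2}\}\Big).
\end{align*}
At most $\log_2(r/\e)$ terms have $t\le r$, and the others form a geometric
series with bounded sum. This proves \eqref{dual}.
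\end{proof}

\noindent\textbf{The proof of Theorem \ref{thm:main}.}
Let $p=2$ or $p=\frac{2d}{d-1-\tau}$, and put $s=\frac d2-\frac dp$. Thus
$s=0$ in the first case. In the second case $s=\frac{1+\tau}2\in(\frac12,1)$,
and $\e^{3/2-s}=\e^{1-\tau/2}$. On $\Omega_\e$ we have
\[
u_\e-u_0=w^{\inn}+w^{\bd}+\e\chi^\e\psi_{2\e}S_\e(\nabla u_0).
\]
We estimate the three terms in turn.

\medskip
\emph{Step 1: the interior part.} Write $w^{\inn}=\sum_rW_r$, with
$r\in\{1,\frac12,\frac14,\dots\}$. Here $W_r$ is obtained by restricting
the Fourier transform of $w^{\inn}$ to $\{1\le r|\xi|<2\}$ if $r<1$, and to
$\{|\xi|<2\}$ if $r=1$. The $W_r$ are real and orthogonal in $L^2$. By
Plancherel's theorem, $\|W_r\|_{H^{-1}(\R^d)}\le r\|W_r\|_2$, and
$\|W_r\|_2\le r\|\nabla w^{\inn}\|_2$ if $r<1$.

For $r\ge\e$ we apply Theorem \ref{thm:dual} to $\Phi=W_r/\|W_r\|_2$, unless
$W_r=0$. For $r<\e$ we use \eqref{H1}. The result is
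\[
\|W_r\|_2\lesssim
\begin{cases}
\e r^{1/2}\ln(2r/\e)&\text{if }r\ge\e,\\
\e^{1/2}r&\text{if }r<\e .
\end{cases}
\]
Fourier inversion and the Cauchy--Schwarz inequality give
$\|W_r\|_\infty\lesssim r^{-d/2}\|W_r\|_2$. Hence
$\|W_r\|_p\lesssim r^{-s}\|W_r\|_2$ by H\"older's inequality, and
\[
\|w^{\inn}\|_p\lesssim\e\sum_{r\ge\e}r^{\frac12-s}\ln(2r/\e)
+\e^{\frac12}\sum_{r<\e}r^{1-s}.
\]
For $s=0$, the right-hand side is $O(\e\ln(1/\e))$. For $\frac12<s<1$, we
write it as
\[
\e^{\frac32-s}\Big\{\sum_{r\ge\e}(\e/r)^{s-\frac12}\ln(2r/\e)
+\sum_{r<\e}(r/\e)^{1-s}\Big\}.
\]
Both dyadic sums are bounded uniformly in $\e$.

\medskip
\emph{Step 2: the boundary part.} By \eqref{GN} and \eqref{H1},
\[
\|w^{\bd}\|_p\lesssim\e^{\frac32(1-s)}\e^{\frac s2}=\e^{\frac32-s}.
\]

\medskip
\emph{Step 3: the corrector.} Since $s<1$, we have
$\|\chi\|_{L^p(Y)}\lesssim\|\chi\|_{H^1(Y)}\lesssim1$. By Lemma
\ref{lem:S}, the $L^p$ norm of the corrector term is at most
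$C\e\|\nabla u_0\|_{L^p(\Sigma_\e)}$. This is $O(\e)$ for $p=2$.

For $p>2$, consider $h_t=(\psi_{t/2}-\psi_{2t})\nabla u_0$. It equals
$\nabla u_0$ on $\Sigma_t\cap O_{2t}$ and vanishes outside
$\Sigma_{t/2}\cap O_{4t}$. By \eqref{layer},
$\|h_t\|_2\lesssim t^{1/2}$ and $\|\nabla h_t\|_2\lesssim t^{-1/2}$. So
\eqref{GN} gives $\|h_t\|_p\lesssim t^{1/2-s}$. Summing over $t=2^k\e$,
$k\ge0$, we find
$\e\|\nabla u_0\|_{L^p(\Sigma_\e)}\lesssim\e^{3/2-s}$.

\medskip
The three steps together prove \eqref{main:p} and \eqref{main:2}. \qed

\medskip
\noindent\textbf{The proof of Corollary \ref{cor:WXZ}.}
On $\Omega$ we have $\varrho\le\delta$ and $\varrho^2\le r_0\delta$. Also
$q=\frac{2(d-1)}{d-1-\tau}>2$, so
$\|g\|_{H^1(\partial\Omega)}\lesssim\|g\|_{W^{1,q}(\partial\Omega)}$. Hence
each expression in braces controls $\mathcal D$. For small $\e$ we have
$1\le\ln^{1/2}(1/\e)$ and $\e\ln(1/\e)\le\e^{5/6}\ln^{2/3}(1/\e)$, so
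Theorem \ref{thm:main} gives both estimates. \qed

\begin{remark}[optimality of \eqref{main:p}]\label{rem:sharp}
Let the holes be the closed balls of radius $1/4$ about the integer points,
and let $\Omega$ coincide with $\{x_d>0\}$ near $0$. Take $F=0$ and
$g=\e^{(3-d)/2}\gamma(\cdot/\e)$, where $\gamma\in C_0^\infty(B(0,1/4))$ and
$\gamma(0)\neq0$. Then $\mathcal D\lesssim1$, and $u_\e=0$ because $g$ is
supported in a hole.

The functions $U_\e(y)=\e^{(d-3)/2}u_0(\e y)$ have bounded Dirichlet energy
and trace $\gamma$. So they are precompact in $L^2$ on half-balls as
$\e\to0$. Any limit solves $\mathcal L_0U=0$ in $\{y_d>0\}$ with trace
$\gamma$. It is nonzero and real analytic, so it cannot vanish identically
on $\omega\cap B(0,1)\cap\{y_d>0\}$. Scaling back, we obtain
\[
\|u_\e-u_0\|_{L^p(\Omega_\e)}\ge c\,\e^{\frac{3-d}2+\frac dp}
=c\,\e^{1-\frac\tau2}
\]
for some $c>0$ and all small $\e$.
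\end{remark}

\section{Appendix: Layer and Co-layer Type Estimates}\label{sec:layer}

\noindent\textbf{The proof of Theorem \ref{thm:layer}.}
Put $f=\mathcal L_0u$ and
$\mathfrak b(v,\phi)=\int_{\R^d}\widehat A\nabla v\cdot\nabla\phi\,dx$. The
form $\mathfrak b$ is symmetric and translation invariant. By Lemma
\ref{lem:chi} and Korn's inequality,
$\mathfrak b(v,v)\gtrsim\|\nabla v\|_2^2$ on $H^1(\R^d)$.

\medskip
\emph{Step 1: localization.} The bound
$\|\nabla u\|_{L^2(O_t)}^2\lesssim r^2$ follows at once from \eqref{size}.
Since $r\le1$, it remains to prove
$\|\nabla u\|_{L^2(O_t)}^2\lesssim rt$ for small $t$.

Take a finite smooth partition of unity near $\partial\Omega$ with the
following property. Each member $\zeta$ is supported in a ball $B$ such
that, in suitable orthonormal coordinates,
\[
\Omega\cap2B=D\cap2B,\qquad D=\{(x',x_d):x_d>\vartheta(x')\},
\]
where $\vartheta$ is Lipschitz on $\R^{d-1}$. Put
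$L_t=\{0<x_d-\vartheta(x')<t\}$. For small $t$ we have
$O_t\cap B\subset L_{Ct}$. So it suffices to show that $U=\zeta u$, regarded
as a function on $D$, satisfies
\begin{equation}\label{goal}
\|\nabla U\|_{L^2(L_t)}^2\lesssim rt .
\end{equation}
By the product rule and \eqref{size}, we have
$\|U\|_{H^1(D)}\lesssim r$, and $f_1=\mathcal L_0U$ satisfies
$\|f_1\|_{L^2(D)}\lesssim1$.

We lift the boundary values of $U$ by a function that is smooth in $x_d$.
Let $\gamma(x')=U(x',\vartheta(x'))$, so that
$\|\gamma\|_{H^1(\R^{d-1})}\lesssim r$. Choose $\kappa\in C_0^\infty(\R)$
equal to $1$ on the projection of $B$ to the $x_d$-axis, and put
$G(x)=\gamma(x')\kappa(x_d)$. Then $G=U$ on $\partial D$, and
\begin{equation}\label{G}
\|\nabla G\|_2+\|\partial_d\nabla G\|_2\lesssim r,\qquad
\|\nabla G\|_{L^2(L_t)}^2\lesssim r^2t .
\end{equation}
Extend $z=U-G\in H^1_0(D)$ by zero. Then $\|\nabla z\|_2\lesssim r$, and
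\[
\mathfrak b(z,\phi)=\int_Df_1\cdot\phi\,dx-\mathfrak b(G,\phi)
\qquad\text{for }\phi\in H^1_0(D).
\]

\emph{Step 2: translation.} Write $h_t(x)=h(x',x_d-t)$ for the vertical
translate of a function $h$. For $t>0$, the function $z_t$ belongs to
$H^1_0(D)$ and vanishes on $L_t$. Since
$\mathfrak b(z_t,z_t)=\mathfrak b(z,z)$ and
$\mathfrak b(G,z_t)=\mathfrak b(G_{-t},z)$, we have
\begin{align*}
\tfrac12\,\mathfrak b(z-z_t,z-z_t)&=\mathfrak b(z,z-z_t)\\
&=\int_Df_1\cdot(z-z_t)\,dx-\mathfrak b(G-G_{-t},z)\\
&\lesssim t\big(\|f_1\|_{L^2(D)}+\|\partial_d\nabla G\|_2\big)\|\nabla z\|_2
\lesssim rt .
\end{align*}
Therefore
$\|\nabla z\|_{L^2(L_t)}^2\le\|\nabla(z-z_t)\|_2^2\lesssim rt$. Together
with \eqref{G}, this proves \eqref{goal}, and hence the first estimate in
\eqref{layer}.

\medskip
\emph{Step 3: the co-layer.} Since $\widehat A$ is constant, difference
quotients show that $u\in H^2_{\mathrm{loc}}(\Omega)$. Let $h=\partial_ku$
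and $\psi=\psi_{t/2}$. Testing the equation $\mathcal L_0h=\partial_kf$ with
$\psi^2h$, and using the symmetry of $\widehat A$, we get
\[
\mathfrak b(\psi h,\psi h)=-\int_\Omega f\cdot\partial_k(\psi^2h)\,dx
+\int_\Omega\widehat A(h\otimes\nabla\psi)\cdot(h\otimes\nabla\psi)\,dx
\]
(no summation over $k$). Here
$|\partial_k(\psi^2h)|\le|\nabla(\psi h)|+|h||\nabla\psi|$. Moreover,
$\psi=1$ on $\Sigma_t$ and $|\nabla\psi|\le2/t$ on $O_t$. By Young's
inequality and the first estimate in \eqref{layer},
\[
\|\nabla h\|_{L^2(\Sigma_t)}^2\le\|\nabla(\psi h)\|_2^2
\lesssim\|f\|_{L^2(\Omega)}^2+t^{-2}\|\nabla u\|_{L^2(O_t)}^2
\lesssim1+r/t .
\]
This is the second estimate in \eqref{layer}. \qed

\end{document}
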